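\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theo}{Theorem}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemma}[Theo]{Lemma}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the almost sure Seneta--Heyde norming\\ of branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Without the $X\log X$ condition the additive martingale of a branching random walk tends to zero. Biggins and Kyprianou showed that it can be renormalised so as to converge in probability to a non-trivial limit. We prove that, unlike for Galton--Watson processes, this convergence need not hold almost surely. If the offspring number $N$ has a regular tail with $\E[N;N>x]$ of order $(\log x)^{-\gamma}$, then it holds almost surely if and only if $\gamma>1/4$, and locally uniformly in the parameter if and only if $\gamma>1/2$. The proofs compensate the loss of mass by a state-dependent drift in the logarithmic weights of the particles.\\[1ex]
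{\em AMS 2020 subject classification:} 60J80 (primary), 60F15, 60G42 (secondary)\\
{\em Keywords:} branching random walk, additive martingale, Seneta--Heyde norming, almost sure convergence, random walk with drift
\end{abstract}

\section{Introduction and main results}

How fast does a branching population grow if its mean is inflated by families too rare to be seen? For a supercritical Galton--Watson process with finite mean the answer is classical. Seneta \cite{Se} found constants which normalise the generation sizes in distribution, and Heyde \cite{He} showed that the convergence is almost sure. We ask whether Heyde's theorem remains true when the individuals move.

Consider a branching random walk started with one particle at the origin. A particle $u$ has $N_u$ children, displaced from it by $\xi_{u1},\dots,\xi_{uN_u}$, and different families are independent and identically distributed. We assume that the generic offspring number $N$ has mean $m\in(1,\infty)$ and that, given $N_u$, each displacement has the law of a fixed non-degenerate real random variable $\xi$. The displacements of siblings may be dependent. Let $V(u)$ be the position and $|u|$ the generation of $u$, and let $\mathcal S$ be the event of survival. Put
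\[ \psi(\theta):=\log \big(m\,\E [e^{-\theta\xi}]\big), \qquad \mu(\theta):=\psi(\theta)-\theta\psi'(\theta). \]
The {\em additive martingale} is
\[ W_n(\theta):=\sum_{|u|=n}e^{-\theta V(u)-n\psi(\theta)}. \]
Heyde's theorem concerns $\theta=0$. We fix a parameter $\vartheta$ such that
\begin{equation}\label{param}
\vartheta\neq0,\qquad \psi \text{ is finite near }\vartheta,\qquad \mu:=\mu(\vartheta)>0 .
\end{equation}

By Biggins' theorem \cite{Bi77}, $W_n(\vartheta)$ has a non-zero limit exactly if $\E[N\log^+N]<\infty$. For the opposite case, Biggins and Kyprianou \cite{BK} proved in 1997, for general branching random walks, that there are constants $c_n$ with
\begin{equation}\label{SH}
\frac{W_n(\vartheta)}{c_n}\to\Delta \ \text{ in probability},\qquad 0<\Delta<\infty \ \text{ a.s. on }\mathcal S ;
\end{equation}
see also Cohn \cite{Co}. Their companion result for Crump--Mode--Jagers processes holds almost surely. Whether the same is true of \eqref{SH} has, to our knowledge, remained open.

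We show that the answer is no, and we locate the transition on the scale of offspring laws satisfying
\begin{equation}\label{tail}
\E[N;N>x]=\frac{a}{(\log x)^{\gamma}}+O\Big(\frac1{(\log x)^{1+\gamma}}\Big) \quad\text{as } x\to\infty,
\end{equation}
with $a>0$ and $0<\gamma\le1$. These are the values of $\gamma$ for which $\E[N\log^+N]=\infty$.

\begin{Theo}\label{T1}
Assume \eqref{param} and \eqref{tail}, and let $c_n$ and $\Delta$ satisfy \eqref{SH}.
\begin{enumerate}
\item[(i)] If $\gamma>1/4$, then $W_n(\vartheta)/c_n\to\Delta$ a.s.
\item[(ii)] If $\gamma\le1/4$, then a.s. on $\mathcal S$
\[ \liminf_{n\to\infty}\frac{W_n(\vartheta)}{c_n}=\Delta,\qquad \limsup_{n\to\infty}\frac{W_n(\vartheta)}{c_n}=\infty . \]
No deterministic norming makes $W_n(\vartheta)$ converge a.s. to a finite limit which is not a.s. zero.
\end{enumerate}
\end{Theo}

A counterpart of (ii) is known in the boundary case $\mu=0$. There, under suitable moment conditions, A\"id\'ekon and Shi \cite{AS} showed that $\sqrt n\,W_n(\vartheta)$ converges in probability but has an infinite upper limit, and Hu \cite{Hu} identified its lower limit. Those peaks come from single particles in unusually low positions. This mechanism is absent for $\mu>0$, where every particle has an exponentially small weight. The peaks in (ii) are delayed effects of large families.

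Next we vary the parameter. Biggins \cite{Bi92} proved that the martingales converge locally uniformly if $N$ has a finite moment of some order greater than one. For the normalised martingales this property has its own threshold.

\begin{Theo}\label{T2}
Assume \eqref{param} and \eqref{tail}. There are a compact interval $\Theta$ with $\vartheta$ in its interior and continuous functions $c_n:\Theta\to(0,\infty)$ such that, for every $\theta\in\Theta$, the ratio $W_n(\theta)/c_n(\theta)$ converges in probability to a limit which is finite and a.s. positive on $\mathcal S$. If $\gamma>1/2$, then a.s. the convergence is uniform on $\Theta$. If $\gamma\le1/2$, then for every interval $I\subset\Theta$ of positive length
\[ \sup_{\theta\in I}\frac{W_n(\theta)}{c_n(\theta)}\to\infty\quad\text{a.s. on }\mathcal S . \]
\end{Theo}

The proofs do not use \cite{BK}, and they give the constants by an explicit recursion, see \eqref{flow} and \eqref{cn}. It is built on the function
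\begin{equation}\label{deff}
f(y):=-\log\Big(1-\frac am\,y^{-\gamma}\Big),\qquad y\ge y_0 ,
\end{equation}
where $y_0\ge1$ is so large that $f(y_0)\le\log2$. A group of $e^y$ particles will hardly produce a family of size much larger than $e^y$. So $f(y)$ is the amount by which the logarithmic growth of the group falls short of $\log m$. This suggests the recursion
\[ \bar\rho_0=r,\qquad \bar\rho_{k+1}=\bar\rho_k+\mu-f(\bar\rho_k), \]
with a large starting value $r$, and the norming $\exp(-\sum_{k<n}f(\bar\rho_k))$. The next proposition shows that this guess has the right order only for $\gamma>1/2$. We write $\asymp$ if the ratio of the two sides stays between two positive constants.

\begin{Prop}\label{P3}
For sufficiently large $r$, the constants in \eqref{SH} can be chosen such that
\[ \log c_n+\sum_{k<n}f(\bar\rho_k)\ \asymp\ \sum_{k=1}^n k^{-2\gamma}. \]
\end{Prop}

\paragraph{Example.} Let $\P(N=j)$ be proportional to $j^{-2}(\log j)^{-1-\gamma}$, $j\ge2$, and let the displacements be independent and standard normal. Then \eqref{param} means $0<|\vartheta|<\sqrt{2\log m}$. For $\gamma>1$ no renormalisation is needed. For $1/2<\gamma\le1$ the renormalised martingales converge a.s. and locally uniformly. For $1/4<\gamma\le1/2$ they converge a.s. at each fixed parameter, but not uniformly. For $0<\gamma\le1/4$ almost sure convergence holds at the parameter $0$ and fails at each of the above $\vartheta$. \qed

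\medskip
The thresholds are proved under the regularity assumption \eqref{tail}. We do not claim a criterion for arbitrary offspring tails.

The method comes from the work of Kersting and Wakolbinger \cite{KW} on the absorption time of $\Lambda$-coalescents, which builds on \cite{KSW}. They describe the logarithm of the number of blocks by a subordinator with a state-dependent drift $f$. This drift accounts for a finite-size effect, and it vanishes at infinity without having to be integrable. They then compare the process with the deterministic flow of speed $\mu-f$. We apply this device to the logarithmic weight along each line of descent, with $f$ as in \eqref{deff}. The additional step is to replace $f$ by its tangent at the flow. The weights then remain exponential functions of the position, with a parameter that moves slowly in time. We also use the classical truncation of offspring numbers, see \cite{AH}. Time-dependent exponential tilts are familiar from inhomogeneous branching random walks, see \cite{Ma}.

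This picture explains the value $1/4$. The parameters which matter in generation $k$ for the later values of $W_n(\vartheta)$ fill an interval of length about $k^{-\gamma}$. Parameters more than $k^{-1/2}$ apart put their weight on different particles, so there are about $k^{1/2-\gamma}$ relevant groups. Each group is doubled by a single family with probability about $|f'(k)|\asymp k^{-1-\gamma}$. The series $\sum_k k^{-1/2-2\gamma}$ converges exactly for $\gamma>1/4$.

Sec.~2 treats the deterministic flow. In Sec.~3 we study the total weight of a generation along this flow, and in Sec.~4 we deduce the results above.

\section{Estimates for a drifted flow}

Replacing every displacement $\xi$ by $\vartheta\xi+\psi(\vartheta)$ turns $W_n(t\vartheta)$ into $W_n(t)$ and does not change $\mu$. So from now on
\[ \vartheta=1,\qquad\psi(1)=0,\qquad\psi'(1)=-\mu . \]
Fix $p\in(1,2)$ in the interior of $\{\psi<\infty\}$ with $\psi(p)<0$, and $0<\kappa\le\min(1,\mu/4)$ with $\psi(p)+4p\kappa<0$. Then fix $\delta\in(0,1/6)$ so small that $\psi$ is finite on a neighbourhood of $[1-3\delta,p(1+3\delta)]$ and that
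\begin{equation}\label{delta}
\tfrac34\mu\le\mu(\theta)\le2\mu,\qquad|\mu(\theta)+\theta'\psi'(\theta)|\le\tfrac\kappa2\qquad\text{for }\theta,\theta'\in[1-3\delta,1+3\delta].
\end{equation}
On this interval $\psi''\asymp1$, since $\xi$ is non-degenerate. Put
\[ J:=[1-2\delta,1+2\delta],\qquad J_0:=[1-\delta,1+\delta],\qquad\Theta:=[1-\tfrac\delta2,1+\tfrac\delta2]. \]
The letters $c,C$ denote positive deterministic constants which may change from line to line. They do not depend on the generation or on the parameters $\alpha,\theta$.

The function $f$ is a series of negative powers of $y$ with positive coefficients. Hence it is decreasing and convex, and
\begin{equation}\label{fder}
f(y)\asymp y^{-\gamma},\qquad-f'(y)\asymp y^{-1-\gamma},\qquad0<f''(y)\le Cy^{-2-\gamma}.
\end{equation}
For $\alpha\in J$ and a large number $r$ we define the flow by $\theta_0=\alpha$, $\rho_0=r$, $x_0=0$ and
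\begin{equation}\label{flow}
\begin{aligned}
\theta_{k+1}&=\theta_k\,(1-f'(\rho_k)),\\
\rho_{k+1}&=\rho_k+\mu(\theta_{k+1})-f(\rho_k),\\
x_{k+1}&=x_k-\psi'(\theta_{k+1}).
\end{aligned}
\end{equation}
One may think of $e^{\rho_k}$ particles near the position $x_k$, weighted with the parameter $\theta_k$. All three quantities depend on $\alpha$, and $\partial$ denotes the derivative in $\alpha$.

\begin{Prop}\label{Pflow}
If $r$ is sufficiently large, then for all $\alpha\in J$ and $k\ge0$
\begin{gather}
\alpha\le\theta_k\le\alpha+\tfrac\delta4,\qquad\tfrac\mu2k\le\rho_k-r\le2\mu k,\qquad\rho_k-\theta_kx_k\ge-\kappa k,\label{size}\\
\partial\rho_k=\theta_k\,\partial x_k,\qquad c\le\partial\theta_k\le C,\qquad ck\le-\partial x_k\le Ck.\label{deriv}
\end{gather}
\end{Prop}

\begin{proof}
(i) Take $r\ge y_0$ so large that $f(r)\le\kappa/2$ and $\prod_{j\ge0}(1+|f'(r+\mu j/2)|)\le1+\delta/8$. Since $f$ and $|f'|$ decrease, the first two claims of \eqref{size} follow together by induction, using \eqref{delta}. The third follows from \eqref{delta} and
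\[ \rho_k-\theta_kx_k=r+\sum_{j=1}^k\big(\mu(\theta_j)+\theta_k\psi'(\theta_j)-f(\rho_{j-1})\big). \]

(ii) Because $\mu'(\theta)=-\theta\psi''(\theta)$, differentiation of \eqref{flow} gives
\[ \partial\rho_{k+1}-\theta_{k+1}\partial x_{k+1}=(1-f'(\rho_k))\,(\partial\rho_k-\theta_k\partial x_k). \]
The last bracket vanishes for $k=0$, and so for all $k$. Now let $d_k:=\alpha\,\partial\theta_k/\theta_k$. Then $d_0=1$ and
\[ d_{k+1}-d_k=\frac{\alpha\theta_kf''(\rho_k)}{1-f'(\rho_k)}\,(-\partial x_k),\qquad-\partial x_k=\sum_{j=1}^k\psi''(\theta_j)\,\partial\theta_j . \]
Suppose that $1\le d_j\le2$ for all $j\le k$. Then $cj\le-\partial x_j\le Cj$ for these $j$, and
\[ 0\le d_{k+1}-1\le C\sum_{j\ge0}j\,(r+\mu j/2)^{-2-\gamma}\le Cr^{-\gamma}, \]
with constants independent of $r$. For large $r$ this gives $1\le d_{k+1}\le 2$, and \eqref{deriv} follows by induction.
\end{proof}

From now on $r$ is fixed, and constants may depend on it. To a particle at position $x$ in generation $k$ we assign the weight $e^{-Y_k(x)}$, where
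\[ Y_k(x)=Y_k(x,\alpha):=\rho_k+\theta_k(x-x_k). \]
Let $\ell_k(y):=f(\rho_k)+f'(\rho_k)(y-\rho_k)$ be the tangent of $f$ at $\rho_k$. By convexity $\ell_k\le f$ on $[y_0,\infty)$. Inserting \eqref{flow} we find
\begin{equation}\label{drifted}
Y_{k+1}(x+z)=Y_k(x)+\big(\theta_{k+1}z+\psi(\theta_{k+1})\big)-\ell_k(Y_k(x)).
\end{equation}
Thus along a line of descent $Y$ is a random walk with an additional drift, namely $-f$ linearised at the flow. The first identity in \eqref{deriv} gives
\begin{equation}\label{envelope}
\partial Y_k(x)=(x-x_k)\,\partial\theta_k .
\end{equation}
As a function of $\alpha$, the weight therefore resembles a Gaussian curve of width $k^{-1/2}$.

\begin{Prop}\label{Pshape}
Let $k\ge\delta^{-2}$, $x\in\mathbb R$ and $w(\alpha):=e^{-Y_k(x,\alpha)}$. The following estimates hold uniformly in $x$.
\begin{enumerate}
\item[(i)] If $[\alpha,\beta]\subset J$ has length at most $k^{-1/2}$, then $\max_{[\alpha,\beta]}w\le C(w(\alpha)+w(\beta))$.
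\item[(ii)] For every closed interval $I\subset J$ we have $\int_Iw\le Ck^{-1/2}\max_Iw$.
\item[(iii)] For $\alpha\in J_0$ we have $w(\alpha)\exp\big(c|x-x_k(\alpha)|/\sqrt k\big)\le C\sqrt k\int_Jw$.
\end{enumerate}
\end{Prop}

\begin{proof}
By \eqref{deriv}, the function $\alpha\mapsto x-x_k(\alpha)$ increases with slope between $ck$ and $Ck$.

(i) If the maximum is attained at an interior point, then $x=x_k$ at that point. Hence $|\partial Y_k(x)|\le C\sqrt k$ on the whole interval, and the claim follows.

(ii) Let $\alpha^*$ maximise $w$ on $I$, and let $\alpha\in I$ with $\alpha>\alpha^*$. Then $x\ge x_k(\alpha^*)$, so \eqref{envelope} gives $Y_k(x,\alpha)-Y_k(x,\alpha^*)\ge ck(\alpha-\alpha^*)^2$. The case $\alpha<\alpha^*$ is symmetric. Now integrate over $\alpha$.

(iii) Suppose that $x\ge x_k(\alpha)$. On $[\alpha-k^{-1/2},\alpha]$ we have $\partial Y_k(x)\ge c(x-x_k(\alpha))-C\sqrt k$. Therefore
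\[ w(\beta)\ge c\,w(\alpha)\exp\big(c(x-x_k(\alpha))/\sqrt k\big) \]
for $\beta$ in the left half of this interval, and we integrate over these $\beta$. If $x<x_k(\alpha)$, use the right half of $[\alpha,\alpha+k^{-1/2}]$.
\end{proof}

We can now define the norming constants. For $\theta\in\Theta$, Proposition \ref{Pflow} provides a unique $\alpha_n=\alpha_n(\theta)\in J_0$ with $\theta_n(\alpha_n)=\theta$. Put
\begin{equation}\label{cn}
c_n(\theta):=\exp\big(\rho_n(\alpha_n)-\theta x_n(\alpha_n)-n\psi(\theta)\big).
\end{equation}
This is continuous in $\theta$. We have $\theta_{n+1}(\alpha_n)-\theta_{n+1}(\alpha_{n+1})=-\theta f'(\rho_n(\alpha_n))$. By \eqref{fder} and \eqref{deriv}, the $\alpha_n$ thus decrease to a limit $\alpha_\infty\in J_0$, and uniformly on $\Theta$
\begin{equation}\label{alphas}
\alpha_n-\alpha_{n+1}\asymp n^{-1-\gamma},\qquad\alpha_n-\alpha_\infty\asymp n^{-\gamma}.
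\end{equation}
Moreover $\alpha_n(\theta')-\alpha_n(\theta)\asymp\theta'-\theta$ for $\theta<\theta'$, uniformly in $n\le\infty$.

\section{Approximating the additive martingale}

For $|u|=k$ and $\alpha\in J$ let
\[ Y_u:=Y_k(V(u)),\qquad w_u:=e^{-Y_u},\qquad Z_k:=\sum_{|u|=k}w_u,\qquad M_k:=1+Z_k . \]
We display the argument $\alpha$ where needed. By \eqref{cn},
\begin{equation}\label{diag}
\frac{W_n(\theta)}{c_n(\theta)}=Z_n(\alpha_n(\theta)).
\end{equation}
We will show that $Z_k(\alpha)$ is nearly constant in $k$, apart from upward jumps caused by large families.

Assumption \eqref{tail} enters through three estimates, valid for large $y$ and all $t\ge0$:
\begin{gather}
\E[N;N\le e^y]=m\exp\big(-f(y)+O(y^{-1-\gamma})\big),\label{N1}\\
\E[N;e^y<N\le e^{y+t}]\le C(1+t)\,y^{-1-\gamma},\label{N2}\\
\P(N>e^y)\ge c\,e^{-y}y^{-1-\gamma}.\label{N3}
\end{gather}
The first two are immediate. For the third, fix $t$ so large that the expectation in \eqref{N2} is at least $y^{-1-\gamma}$ for all large $y$. We also use the von Bahr--Esseen inequality \cite{BE} in the form
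\begin{equation}\label{vBE}
\E\Big|b+\sum_iU_i\Big|^p\le|b|^p+2\sum_i\E|U_i|^p
\end{equation}
for $b\in\mathbb R$ and independent centred random variables $U_i$.

Let $\F_k$ be generated by the particles and positions up to generation $k$. We say that a statement holds {\em eventually} if a.s. it holds for all $k$ beyond some random index which does not depend on $\alpha$. Put $\eps_k:=k^{-1-\gamma/2}$ and
\[ G_k:=\Big\{V(u)\ge4\kappa k\text{ for all }|u|=k,\quad\#\{u:|u|=k\}\le(2m)^k\Big\}. \]
By Markov's inequality $\P(G_k^c)\le e^{k(\psi(p)+4p\kappa)}+2^{-k}$, so $G_k$ occurs eventually. On $G_k$ we have $Y_u\ge\kappa k$ for all $\alpha\in J$, by \eqref{size}. The slightly enlarged weights $\hat w_u:=w_u+(4m)^{-k}$ then satisfy
\[ \hat w_u\le2e^{-\kappa k},\qquad\sum_{|u|=k}\hat w_u\le M_k . \]
We have $ye^{-y}\le L(e^{-y}+e^{-L})$ for $y\ge0$ and $L\ge1$. Taking $L=k\log(4m)$ and using \eqref{envelope}, we get $|\partial w_u|\le C(k+Y_u)w_u\le Ck\hat w_u$ on $G_k$. Consequently
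\begin{equation}\label{Lip}
|\partial\log\hat w_u|\le Ck\quad\text{and}\quad|\partial\log M_k|\le Ck\qquad\text{on }G_k .
\end{equation}

By \eqref{drifted}, the children of $u$ have the weights
\begin{equation}\label{child}
w_{ui}=w_u\,e^{\ell_k(Y_u)}\,e^{-\theta_{k+1}\xi_{ui}-\psi(\theta_{k+1})}.
\end{equation}
Given $\F_k$ and $N_u$, the last factor has mean $1/m$ and a bounded $p$-th moment. Let $A:=9/(p-1)$, and call the family of $u$ {\em small} if $N_uw_u\le k^{-A}$. Let $\eta_u$ be the total weight of the children of $u$ if the family is small, and $\eta_u:=0$ otherwise. Suppose that $k$ is large and $Y_u\ge\kappa k$. Then $e^{\ell_k(Y_u)}\le2$. From \eqref{N1} with $y=Y_u-A\log k$, and from Minkowski's inequality, we obtain
\begin{align}
\E[\eta_u\mid\F_k]&=w_u\exp\big(\ell_k(Y_u)-f(Y_u)+O(k^{-1-\gamma}\log k)\big),\label{mean}\\
\E[\eta_u^p\mid\F_k]&\le C\,\E\big[(N_uw_u)^p;N_uw_u\le k^{-A}\mid\F_k\big]\le Ck^{-9}w_u.\label{pmom}
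\end{align}
To bound the other families we use
\[ X_u:=8\sum_{i=1}^{N_u}\ \max_{|\theta-1|\le3\delta}e^{-\theta\xi_{ui}-\psi(\theta)}, \]
which does not depend on $\alpha$ and satisfies $\E[X_u\mid \F_k, N_u]\le CN_u$. Finally, let $\Gamma_k\subset J$ be a grid of mesh at most $k^{-3}$, with at most $Ck^3$ points, which contains the endpoints of $J$ and $J_0$.

\begin{Lemma}\label{Lstep}
Eventually, for all $\alpha\in\Gamma_k$,
\begin{equation}\label{small}
\Big|\sum_{|u|=k}\eta_u-\sum_{|u|=k}w_u\,e^{\ell_k(Y_u)-f(Y_u)}\Big|\le Ck^{-1-\gamma}(\log k)\,M_k ,
\end{equation}
and for all $\alpha\in J$,
\begin{equation}\label{upper}
M_{k+1}\le(1+\eps_k)M_k+\sum_{|u|=k}\hat w_uX_u1_{\{N_u\hat w_u>k^{-A-1}\}}.
\end{equation}
\end{Lemma}

\begin{proof}
Given $\F_k$, the $\eta_u$ are independent. By \eqref{vBE}, \eqref{pmom} and Markov's inequality, on $G_k$ and for fixed $\alpha$,
\[ \P\Big(\Big|\sum_{|u|=k}\big(\eta_u-\E[\eta_u\mid\F_k]\big)\Big|>k^{-2}M_k\ \Big|\ \F_k\Big)\le Ck^{2p-9}\le Ck^{-5}. \]
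This is summable over $\alpha\in\Gamma_k$ and $k$. So \eqref{small} follows from the Borel--Cantelli lemma, \eqref{mean} and $\ell_k\le f$.

Now let $\alpha\in J$, and let $\beta\in\Gamma_k$ be a nearest grid point. By \eqref{small}, $\ell_k\le f$ and \eqref{child}, eventually
\[ M_{k+1}(\beta)\le(1+Ck^{-1-\gamma}\log k)M_k(\beta)+\frac14\sum_{|u|=k}w_u(\beta)X_u1_{\{N_uw_u(\beta)>k^{-A}\}}. \]
By \eqref{Lip} we have $w_u(\beta)\le2\hat w_u(\alpha)$, and passing from $\beta$ to $\alpha$ changes $M_k$ and $M_{k+1}$ by factors $1+O(k^{-2})$. This gives \eqref{upper}.
\end{proof}

The next lemma controls the sum in \eqref{upper}. We will apply it to an average over $\alpha$, to a single $\alpha$, and to a maximum over $\alpha$.

\begin{Lemma}\label{Lbig}
For every $k$ let $\bar M_k\ge1$ and $v_u>0$, $|u|=k$, be $\F_k$-measurable. Let $R_k$ be constants such that $v_u\le2e^{-\kappa k}$ and $\sum_{|u|=k}v_u\le R_k\bar M_k$ on $G_k$. Put
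\[ B_k:=\sum_{|u|=k}v_uX_u1_{\{N_uv_u>k^{-A-3}\}},\qquad\zeta_k:=\frac{\log(1+B_k/\bar M_k)}{1+\log\bar M_k}. \]
There are $C$ and $k_1$, not depending on these data, such that
\begin{equation}\label{zeta}
\E[\zeta_k;G_k]\le CR_k\,k^{-1-\gamma}\log k\qquad\text{for }k\ge k_1 .
\end{equation}
If the right-hand side is summable and eventually
\begin{equation}\label{rec}
\bar M_{k+1}\le(1+\eps_k)\bar M_k+B_k,
\end{equation}
then a.s. $\sup_k\bar M_k<\infty$ and $\sum_kB_k<\infty$.
\end{Lemma}

\begin{proof}
We condition on $\F_k$ and work on $G_k$. The function $t\mapsto\log(1+t)$ is subadditive and concave. By Jensen's inequality given $N_u$, the conditional mean of $\log(1+B_k/\bar M_k)$ is therefore at most
\[ \sum_{|u|=k}\E\big[\log(1+CN_uv_u/\bar M_k);\,N_uv_u>k^{-A-3}\mid\F_k\big]. \]
Consider one summand. For large $k$ we have $k^{-A-3}/v_u\ge e^{\kappa k/2}$. By \eqref{N2}, the event $N_uv_u\le\bar M_k$ contributes at most
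\[ C\frac{v_u}{\bar M_k}\,k^{-1-\gamma}(\log k+\log\bar M_k), \]
and for $j\ge0$ the event $e^j\bar M_k<N_uv_u\le e^{j+1}\bar M_k$ contributes at most
\[ C(1+j)e^{-j}\frac{v_u}{\bar M_k}\,k^{-1-\gamma}. \]
Summing over $j$ and $u$ yields \eqref{zeta}.

With $Q(t):=\log(1+\log t)$, inequality \eqref{rec} implies
\begin{equation}\label{Q}
Q(\bar M_{k+1})\le Q(\bar M_k)+\eps_k+\zeta_k .
\end{equation}
Under the summability assumption $\sum_k\zeta_k<\infty$ a.s. Hence $\bar M_k$ is a.s. bounded, and then $\sum_k\zeta_k<\infty$ entails $\sum_kB_k<\infty$.
\end{proof}

The following statements hold for every $\gamma\in(0,1]$.

\begin{Prop}\label{Plimit}
(i) Eventually
\begin{equation}\label{lower}
M_{k+1}(\alpha)\ge(1-\eps_k)M_k(\alpha)\qquad\text{for all }\alpha\in J_0 .
\end{equation}
Almost surely, $Z_\infty(\alpha):=\lim_kZ_k(\alpha)$ exists in $[0,\infty]$ for all $\alpha\in J_0$, and $\liminf_nZ_n(\beta_n)\ge Z_\infty(\alpha)$ for all sequences $\beta_n\to\alpha$ in $J_0$.

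(ii) For every deterministic sequence $\beta_n\to\alpha$ in $J_0$ we have $Z_\infty(\alpha)<\infty$ a.s. and $Z_n(\beta_n)\to Z_\infty(\alpha)$ in probability.

(iii) For every $\alpha\in J_0$ we have $\P(Z_\infty(\alpha)>0)>0$.
\end{Prop}

\begin{proof}
(i) Let $\bar M_k$ and $v_u$ be the averages of $M_k(\alpha)$ and $\hat w_u(\alpha)$ over $\alpha\in J$. By \eqref{Lip}, eventually $\hat w_u(\alpha)\le Ckv_u\le k^2v_u$ for all $\alpha$. Averaging \eqref{upper} thus gives \eqref{rec}, and Lemma \ref{Lbig} with $R_k=1$ shows that
\[ \sup_k\int_JZ_k(\alpha)\,d\alpha<\infty\quad\text{a.s.} \]
Let $\alpha\in J_0$. By Proposition \ref{Pshape}\,(iii), the particles with $|V(u)-x_k|>\sqrt k\log^2k$ have total weight at most
\[ C\sqrt k\,e^{-c\log^2k}\int_JZ_k(\beta)\,d\beta, \]
which is eventually below $k^{-2}$. For the other particles Taylor's formula and \eqref{fder} give
\[ 0\le f(Y_u)-\ell_k(Y_u)\le Ck^{-1-\gamma}\log^4k . \]
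Since $Z_{k+1}\ge\sum_u\eta_u$, estimate \eqref{small} shows that eventually
\[ M_{k+1}\ge(1-Ck^{-1-\gamma}\log^4k)M_k\qquad\text{on }\Gamma_k\cap J_0 . \]
By \eqref{Lip} this implies \eqref{lower}.

As $\sum_k\eps_k<\infty$, the existence of the limit follows from \eqref{lower}. Also, for large $k$, the continuity of $M_k$ gives
\[ \liminf_{n\to\infty}M_n(\beta_n)\ge M_k(\alpha)\prod_{j\ge k}(1-\eps_j), \]
and we let $k\to\infty$.

(ii) For fixed $\beta\in J_0$ apply Lemma \ref{Lbig} with $\bar M_k=M_k(\beta)$, $v_u=\hat w_u(\beta)$ and $R_k=1$, and write $\zeta_k(\beta)$ for the resulting variables. Condition \eqref{rec} holds by \eqref{upper}, so $Z_\infty(\beta)<\infty$ a.s.

Let $H_k$ be the event that, in every generation $j\ge k$, the event $G_j$ occurs and \eqref{upper} holds on all of $J$. Then $\P(H_k)\to1$. On $H_k$, inequality \eqref{Q} gives for $n\ge k$
\[ Q(M_n(\beta_n))\le Q(M_k(\beta_n))+\sum_{j\ge k}\big(\eps_j+\zeta_j(\beta_n)1_{G_j}\big). \]
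By \eqref{zeta}, the mean of the sum tends to $0$ as $k\to\infty$, uniformly in $n$. The first term on the right tends a.s. to $Q(1+Z_\infty(\alpha))$ as first $n$ and then $k$ tend to infinity. Hence $\P(Z_n(\beta_n)>Z_\infty(\alpha)+\eps)\to0$ for every $\eps>0$. Together with (i) this proves the claim.

(iii) Fix $\alpha$, and put $t_k:=k^{1/2+\gamma/4}$. Let $\hat\xi_1,\hat\xi_2,\dots$ be independent, with
\[ \P(\hat\xi_j\in dz)=m\,e^{-\theta_jz-\psi(\theta_j)}\,\P(\xi\in dz). \]
The variable $\hat\xi_j$ has mean $x_j-x_{j-1}$ and bounded variance, and its law is equivalent to that of $\xi$. Take $k_0$ large. By Chebyshev's inequality, $\hat\xi_1+\dots+\hat\xi_{k_0}$ lies within $t_{k_0}/2$ of $x_{k_0}$ with positive probability. Hence the expected number of particles of generation $k_0$ in this range is positive. We condition on $\F_{k_0}$, on the event that such a particle $u_0$ exists.

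Call a particle $u$ of generation $k$ {\em regular} if $|V(u)-x_k|\le t_k$ and its family is small. Let $\tilde Z_k$ be the total weight of those descendants of $u_0$ in generation $k$ whose ancestors in the generations $k_0,\dots,k-1$ are all regular.

If $|V(u)-x_k|\le t_k$, then $Y_u\ge\kappa k$ and $0\le f(Y_u)-\ell_k(Y_u)\le C\eps_k$. By \eqref{child} and \eqref{mean}, for every function $g\ge0$,
\[ \E\Big[1_{\{u\text{ regular}\}}\sum_iw_{ui}\,g(\xi_{ui})\ \Big|\ \F_k\Big]=w_u\,e^{O(\eps_k)}\,\E[g(\hat\xi_{k+1})]. \]
By iteration, the mean of $\tilde Z_k$ equals, up to bounded factors, $w_{u_0}$ times the probability that
\[ |V(u_0)+\hat\xi_{k_0+1}+\dots+\hat\xi_j-x_j|\le t_j\qquad\text{for }k_0\le j<k . \]
By the H\'ajek--R\'enyi inequality this probability is at least $1-C\sum_{j>k_0}t_j^{-2}\ge1/2$. So the means of the $\tilde Z_k$ are bounded away from $0$ and $\infty$. Moreover, \eqref{vBE} and \eqref{pmom} give
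\[ \E[\tilde Z_{k+1}^p\mid\F_k]\le e^{C\eps_k}\tilde Z_k^p+Ck^{-9}\tilde Z_k , \]
so their $p$-th moments are bounded. By H\"older's inequality there is an $\eps>0$ such that, for all $k\ge k_0$, the event $\tilde Z_k\ge\eps$ has conditional probability at least $\eps$. Since $Z_k\ge\tilde Z_k$, the claim follows.
\end{proof}

We now decide how large a set of parameters can be controlled simultaneously.

\begin{Prop}\label{Pdich}
Let $I_1\supset I_2\supset\cdots$ be closed intervals in $J_0$ with lengths $|I_k|\asymp k^{-\lambda}$, where $\lambda\ge0$.
\begin{enumerate}
\item[(i)] If $\lambda+\gamma>1/2$, then $\sum_k\max_{I_k}|Z_{k+1}-Z_k|<\infty$ a.s.
\item[(ii)] If $\lambda+\gamma\le1/2$, then $\limsup_k\max_{I_k}Z_{k+1}=\infty$ a.s. on the event
\begin{equation}\label{event}
\Big\{\liminf_{k\to\infty}\frac1{|I_k|}\int_{I_k}Z_k(\alpha)\,d\alpha>0\Big\}.
\end{equation}
\end{enumerate}
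\end{Prop}

\begin{proof}
(i) Put $\bar M_k:=\max_{I_k}M_k$ and $v_u:=\max_{I_k}\hat w_u$. Divide $I_k$ into at most $C(1+k^{1/2-\lambda})$ intervals of length at most $k^{-1/2}$. Proposition \ref{Pshape}\,(i) shows that on $G_k$
\[ \sum_{|u|=k}v_u\le R_k\bar M_k\qquad\text{with }R_k=C(1+k^{1/2-\lambda}). \]
Since the intervals decrease, \eqref{upper} implies \eqref{rec}. The bounds in \eqref{zeta} are summable because $\lambda+\gamma>1/2$. By Lemma \ref{Lbig}, a.s. $\bar M_k$ is bounded and $B_k$ is summable. By \eqref{upper} and \eqref{lower}, eventually
\[ \max_{I_k}|Z_{k+1}-Z_k|\le\eps_k\bar M_k+B_k , \]
and (i) follows.

(ii) For $|u|=k$ let $\beta_u$ be the maximiser of $w_u$ on $I_k$, and put $w_u^*:=w_u(\beta_u)$. Let $\mathcal U_k$ be the set of those $u$ with $w_u^*\ge(4m)^{-k}$. By Proposition \ref{Pshape}\,(ii), on $G_k$
\begin{equation}\label{many}
\sum_{u\in\mathcal U_k}w_u^*\ge c\sqrt k\int_{I_k}Z_k(\alpha)\,d\alpha-2^{-k}.
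\end{equation}
Fix $t\ge1$, and $K>0$ with $\P(\xi>K)\le1/4$. We work on $G_k$ with $k$ large. For $u\in\mathcal U_k$ and the parameter $\beta_u$ we have $\kappa k\le Y_u\le Ck$, hence $\ell_k(Y_u)\ge-C$. By \eqref{child}, each child of $u$ with displacement at most $K$ then has weight at least $cw_u^*$. Given $N_u$, at least half of the children have such a displacement with probability at least $1/2$, by Markov's inequality. So the children of $u$ contribute at least $t$ to $Z_{k+1}(\beta_u)$ with conditional probability at least
\[ \tfrac12\,\P(N_u>Ct/w_u^*\mid\F_k)\ge \frac ct\,k^{-1-\gamma}w_u^* , \]
where we used \eqref{N3}. Different families are independent, and therefore
\[ \P\big(\max\nolimits_{I_k}Z_{k+1}\ge t\mid\F_k\big)\ge1-\exp\Big(-\frac ct\,k^{-1-\gamma}\sum_{u\in\mathcal U_k}w_u^*\Big). \]
On the event \eqref{event}, estimate \eqref{many} shows that $k^{-1-\gamma}\sum_{u\in\mathcal U_k}w_u^*$ is eventually at least a positive random multiple of $k^{-1/2-\lambda-\gamma}\ge1/k$. The conditional probabilities thus have a divergent sum. By L\'evy's conditional Borel--Cantelli lemma, a.s. on \eqref{event} we have $\max_{I_k}Z_{k+1}\ge t$ infinitely often. Since $t$ was arbitrary, (ii) follows.
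\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\theta\in\Theta$. By \eqref{diag} and Proposition \ref{Plimit},
\[ \frac{W_n(\theta)}{c_n(\theta)}\to\Delta(\theta):=Z_\infty(\alpha_\infty(\theta)) \]
in probability, and this limit is finite and not a.s. zero. We show that it is positive on $\mathcal S$. Decomposing at the first generation gives
\[ \frac{W_{n+1}(\theta)}{c_n(\theta)}\to\sum_{|u|=1}e^{-\theta V(u)-\psi(\theta)}\Delta_u \]
in probability, where, given $\F_1$, the $\Delta_u$ are independent copies of $\Delta(\theta)$. This limit is also finite and not a.s. zero. Hence $c_{n+1}(\theta)/c_n(\theta)$ stays away from $0$ and $\infty$, and the two limits differ by a positive constant factor. It follows that $q:=\P(\Delta(\theta)=0)$ satisfies $q=\E[q^N]$. As $q<1$, it is the extinction probability. Since $\Delta(\theta)$ vanishes on extinction, it is a.s. positive on $\mathcal S$.

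Now take $\theta=1$. Any two sequences satisfying \eqref{SH} are asymptotically proportional, so we may assume that $c_n=c_n(1)$ and $\Delta=\Delta(1)$. Put $I_k:=[\alpha_\infty,\alpha_{k+1}]$. By \eqref{alphas}, these intervals satisfy the assumption of Proposition \ref{Pdich} with $\lambda=\gamma$.

(i) Let $\gamma>1/4$. Since $\alpha_n\in I_j$ for $j<n$, we have for $k\le n$
\[ |Z_n(\alpha_n)-Z_k(\alpha_n)|\le\sum_{j\ge k}\max_{I_j}|Z_{j+1}-Z_j| . \]
Let first $n\to\infty$ and then $k\to\infty$. Proposition \ref{Pdich}\,(i) gives $Z_n(\alpha_n)\to Z_\infty(\alpha_\infty)=\Delta$ a.s.

(ii) Let $\gamma\le1/4$. By Proposition \ref{Plimit}\,(i) we have $\liminf_nZ_n(\alpha_n)\ge\Delta$ a.s. Equality holds, because a subsequence converges a.s. to $\Delta$. The same proposition gives $\liminf_k\min_{I_k}Z_k\ge\Delta$, so the event \eqref{event} occurs a.s. on $\mathcal S$.

Fix $t\ge1$. By Proposition \ref{Pdich}\,(ii), a.s. on $\mathcal S$ there are arbitrarily large $k$ and points $\beta\in I_k$ with $M_{k+1}(\beta)\ge t$. By \eqref{alphas} there is an $n\ge k+1$ with $|\alpha_n-\beta|\le Ck^{-1-\gamma}$. If $k$ is large enough, then \eqref{lower} and \eqref{Lip} yield
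\[ M_n(\alpha_n)\ge\tfrac12M_{k+1}(\alpha_n)\ge\tfrac14M_{k+1}(\beta)\ge\tfrac t4 . \]
Hence $\limsup_nW_n(1)/c_n=\infty$ a.s. on $\mathcal S$.

Finally let $c_n'$ be any positive constants. If $c_n'/c_n$ is unbounded, then $W_n(1)/c_n'\to0$ in probability along a subsequence. If it is bounded, then $\limsup_nW_n(1)/c_n'=\infty$ a.s. on $\mathcal S$. In neither case is there a finite almost sure limit other than zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Convergence in probability and positivity of the limit were shown in the previous proof.

Let $\gamma>1/2$. By Proposition \ref{Pdich}\,(i) with $I_k=J_0$ and $\lambda=0$, a.s. $Z_n$ converges uniformly on $J_0$, and $Z_\infty$ is continuous. Since $\alpha_n\to\alpha_\infty$ uniformly on $\Theta$, the claim follows from \eqref{diag}.

Let $\gamma\le1/2$. The interval $\alpha_\infty(I)$ has positive length. Choose a closed interval $I'$ of positive length in its interior, so that $I'\subset\alpha_n(I)$ for large $n$. For each $\alpha\in I'$ we know that $Z_\infty(\alpha)>0$ a.s. on $\mathcal S$. By Fatou's lemma and Fubini's theorem,
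\[ \liminf_{k\to\infty}\int_{I'}Z_k(\alpha)\,d\alpha\ge\int_{I'}Z_\infty(\alpha)\,d\alpha>0\quad\text{a.s. on }\mathcal S . \]
Proposition \ref{Pdich}\,(ii) with $I_k=I'$ shows that $\max_{I'}Z_n$ is a.s. unbounded on $\mathcal S$, and by \eqref{lower} it then tends to infinity. Now use \eqref{diag}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
Take $c_n=c_n(1)$, and run the flow \eqref{flow} from $\alpha=\alpha_n(1)$, so that $\theta_n=1$. For $k\le n$ put $e_k:=Y_k(k\mu)-\bar\rho_k$. Then $e_0=0$, and by \eqref{cn}
\[ \log c_n+\sum_{k<n}f(\bar\rho_k)=r+e_n . \]
From \eqref{drifted} with $z=\mu$ we obtain
\[ e_{k+1}=(1-f'(\rho_k))\,e_k+\big[\psi(\theta_{k+1})+(\theta_{k+1}-1)\mu\big]+\big[f(\bar\rho_k)-\ell_k(\bar\rho_k)\big]. \]
Both square brackets are non-negative by convexity. The products of the factors $1-f'(\rho_k)$ lie between $1$ and $2$. So $e_n$ has the order of the sum of all brackets.

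The first bracket has the order $(1-\theta_{k+1})^2$. By \eqref{flow} and \eqref{fder},
\[ 1-\theta_k\asymp\sum_{k\le j<n}j^{-1-\gamma}\qquad\text{for }1\le k<n . \]
This is at most $Ck^{-\gamma}$, and at least $ck^{-\gamma}$ if $k\le n/2$. For $n\ge2$ the first brackets therefore sum to the order $\sum_{k\le n}k^{-2\gamma}$.

For the second bracket, note that $\bar\rho_k\ge r+\mu k/2$, and hence
\[ |\rho_{k+1}-\bar\rho_{k+1}|\le\big(1+C(k+1)^{-1-\gamma}\big)|\rho_k-\bar\rho_k|+C(k+1)^{-\gamma}. \]
This gives $|\rho_k-\bar\rho_k|\le Ck^{1-\gamma}\log(k+1)$. By Taylor's formula, the second bracket is at most $Ck^{-3\gamma}\log^2(k+1)\le Ck^{-2\gamma}$ for $k\ge1$, and it vanishes for $k=0$. The proposition follows.
\end{proof}

\end{document}
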